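# Ring Signatures Have No Black-Box Construction from Hash Functions, Public-Key Encryption or Oblivious Transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ring signature schemes that use their building blocks only through oracle calls. Ordinary signatures can be built in this way from any one-way function. We show that ring signatures cannot be built in this way from one-way permutations, collision-resistant hash functions, injective trapdoor functions and oblivious transfer, even when these are combined with a random oracle. The result holds for rings of two honest users, imperfect correctness and stateful signers. For stateless signers, two signatures already suffice to break the anonymity of any unforgeable scheme. We further study schemes that use only a random oracle and remain anonymous for $q$ signatures per key. If verification makes $v$ queries, then the public key must have $\Omega(q/v)$ bits, however expensive key generation is. Hence Merkle trees, which make ordinary public keys short, have no counterpart for ring signatures. A simple scheme shows that the linear dependence on $q$ is optimal.

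**Index Terms.** Ring signatures, black-box separations, random oracles, hash-based cryptography

## I. Introduction

A ring signature, a notion due to Rivest, Shamir and Tauman [1], convinces a verifier that a message was signed by the owner of some key in a list, called the ring. Such signatures support anonymous voting and endorsement [2], and rings of size two provide deniability in post-quantum versions of the Signal handshake [3], [4]. A scheme must meet two requirements. 1) Unforgeability: a party outside the ring cannot sign for it. 2) Anonymity: a signature does not reveal which member produced it, even to someone who has seen other signatures by the members.

Ordinary signatures can be built from any one-way function, used as a black box [5], [6]. The known many-time ring signatures need more. Some rely on trapdoor permutations or on algebraic structure [1], [7], [8]. Others apply a general-purpose proof system to the code of an encryption scheme or of a symmetric primitive [9]–[11]. Scafuro and Zhang [12] gave a scheme that only evaluates a hash function, but each of its keys signs a single message. This leaves open whether many-time ring signatures can be obtained from black-box calls to hash functions, or to hash functions and public-key encryption. To our knowledge, neither a construction nor a separation was known, even for one-way functions.

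In this paper, we answer the question in the negative. The reason is as follows. A user's signatures are hard to forge only if verifying them involves oracle queries that were made privately during that user's key generation. There are few such queries, so they recur when the user signs often. By anonymity, the same queries must then appear when the *other* member of the ring signs. But anyone can play the other member, and so anyone can learn them.

### A. System model

The system has two users, a verifier, and an oracle $\mathcal O=(H,\Pi,K,E,D)$. All random choices below are independent, and $n$ ranges over the integers $n\ge3$.

a) $H$ assigns to each binary string a uniform string of the same length. Padding and truncation give random oracles with other input and output lengths.

b) $\Pi_n$ is a uniform permutation of $\{0,1\}^n$.

c) $K_n$, and $E_n(p,\cdot)$ for each $p\in\{0,1\}^{3n}$, are uniform injections from $\{0,1\}^n$ to $\{0,1\}^{3n}$.

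d) $D_n(t,c)$ returns the set $\{\varphi(t,x):E_n(K_n(t),x)=c\}$, which has at most one element. If $t$ begins with $0$, then $\varphi(t,x)=x$. If $t$ begins with the bits $1b$, then $\varphi(t,x)$ is the $(b+1)$-th block of $\lfloor n/3\rfloor$ bits of $x$.

Oracles of this kind originate in [13], [14]. The component $H$ gives collision-resistant hashing and $\Pi$ gives one-way permutations. A string $t$ beginning with $0$ is a trapdoor for the injective function $E_n(K_n(t),\cdot)$. For semi-honest oblivious transfer, a receiver with choice bit $b$ sends $p=K_n(t)$ for a random $t$ beginning with $1b$. The sender replies with $E_n(p,x)$, where $x$ consists of its two messages followed by random bits.

A query to $\Pi_n$, $K_n$, $E_n$ or $D_n$ has *level* $n$. We assume that an algorithm queries $D_n(t,c)$ only after it has itself queried $K_n(t)$. This at most doubles the number of queries.

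**Definition 1.** A *ring signature scheme* is a triple of randomized oracle algorithms, each using finitely many coins.

i) $\mathsf{Gen}$ makes at most $g$ queries and outputs an $\ell$-bit public key $pk$ and a secret key $sk$.

ii) $\mathsf{Sign}(sk,R,m)$ makes at most $s$ queries and outputs a signature on $m$ for the ring $R$. It may keep a state between calls. If it does not, the scheme is *stateless*.

iii) $\mathsf{Ver}(R,m,\sigma)$ makes at most $v$ queries and accepts or rejects.

Here $g,s,v,\ell\ge1$, and the query bounds hold whatever answers are received. Running time is not restricted.

Fix $q\ge2$ and messages $m_1,\dots,m_q$, which need not be distinct. In the *honest experiment*, users $0$ and $1$ generate keys and form $R=(pk_0,pk_1)$. Each user $b$ signs $m_1,\dots,m_q$ in order, obtaining $\sigma_{b,1},\dots,\sigma_{b,q}$. Each signature is then verified, and $V_{b,j}$ denotes the set of queries made in verifying $\sigma_{b,j}$. Throughout, $J$ is uniform in $\{1,\dots,q\}$ and independent of everything else. The *correctness error* $\gamma$ is the probability that $\sigma_{0,J}$ is rejected.

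We need anonymity against just one efficient adversary, which we call the *linker*. It chooses a uniform pair $i<j$ and a uniform bit $a$. It receives $\sigma_{a,i}$ and a challenge $\sigma_{b,j}$, where $b$ is a secret uniform bit, and verifies both. It then picks a uniform $h\in\{1,\dots,v\}$. It reports a *match*, and guesses $b=a$, if the $h$-th element of $V_{a,i}$ exists and belongs to $V_{b,j}$. For a fixed oracle, its advantage is
$$\alpha(\mathcal O)=\Pr[\text{match}\mid b=a]-\Pr[\text{match}\mid b\ne a].$$

**Definition 2.** A scheme is *$(q,\beta)$-unlinkable* if there is a set $\Omega$ of oracles with $\Pr[\mathcal O\notin\Omega]\le\beta$ and $\mathbb E[\alpha(\mathcal O)\mathbf 1_\Omega]\le1/q$.

In particular, a scheme is $(q,0)$-unlinkable if the linker's average advantage is at most $1/q$. The parameter $\beta$ is needed only to pass from averages to individual oracles.

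The linker is admissible in the basic anonymity game, the weakest one in [9]. It asks both users to sign $m_1,\dots,m_{j-1}$ and requests a challenge on $m_j$. The two users have then signed equally often, so a public counter does not help it. Against a stateless scheme it needs only one signature besides the challenge.

A *forger* receives a ring of two honestly generated keys and no signatures. It succeeds if it outputs a message and a signature that are accepted for this ring. As usual in oracle separations, only its queries are counted.

### B. Main Results

We first show that a $(q,0)$-unlinkable scheme can be forged with polynomially many queries once $q$ exceeds a constant multiple of $vg$ (Theorem 7). It follows that ring signatures have no fully black-box construction, in the sense of [15], from any of the primitives above or from all of them together (Corollary 8). The same then holds for the primitives that these imply in a black-box way, including signatures and chosen-ciphertext secure encryption.

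We next consider schemes that query only $H$. For these, $g$ can be replaced by the public-key length $\ell$ (Theorem 10). Thus a key that supports $q$ anonymous signatures has $\Omega(q/v)$ bits.

Finally, for security parameter $\lambda$, we give a scheme for $q$ signatures with $\ell=3q\lambda^2$, $g=2q\lambda$ and, for two users, $v=2\lambda+1$ (Theorem 11). Both lower bounds are therefore tight up to factors polynomial in $\lambda$.

### C. The Barak–Mahmoody Attack and Related Works

Barak and Mahmoody [16] attack one-time signatures by building on the learning technique of Impagliazzo and Rudich [17]. Their adversary learns the oracle queries that are likely given its view. It then samples a substitute secret key, along with substitute answers to the queries that generated the key, and signs with it. The forgery is accepted if verification avoids every substitute answer. In [16], this happens with exponentially small probability per attempt, so the attack has exponential cost. We use the same template. The new step is to show that anonymity makes verification avoid the substitute answers with probability close to one.

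Katz, Schröder and Yerukhimovich [18] ruled out black-box constructions of blind signatures from one-way permutations. Yamashita and Hara [19] showed that public-key encryption has no black-box construction from ring signatures. Our result is the separation in the opposite direction.

Three positive results mark its limits. Trapdoor *permutations* give ring signatures in the random oracle model [7]. Encryption gives *interactive* ring authentication [20]. Symmetric primitives give ring signatures in the random oracle model when their *code* may be used [10], [11].

## II. Verification Queries of Unlinkable Schemes

This section shows that an outsider can learn nearly all the queries through which verification depends on a user's key generation. For a query $z$, let
$$f_b(z)=|\{j:z\in V_{b,j}\}|.$$
The first lemma says that the two users have similar query frequencies.

**Lemma 1.** For a $(q,\beta)$-unlinkable scheme,
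$$\mathbb E\Big[\mathbf 1_\Omega\sum_z\big(f_0(z)-f_1(z)\big)^2\Big]\le4qv.$$

*Proof:* Let
$$S=\sum_{i<j}\ \sum_{a,b\in\{0,1\}}(-1)^{a+b}\,|V_{a,i}\cap V_{b,j}|.$$
Expanding the square gives
$$\sum_z\big(f_0(z)-f_1(z)\big)^2=\sum_j|V_{0,j}\,\triangle\,V_{1,j}|+2S\le2qv+2S.$$
Given the two query sets, the linker reports a match with probability $|V_{a,i}\cap V_{b,j}|/v$. Averaging over $i$, $j$ and $a$ gives $\mathbb E[S\mid\mathcal O]=vq(q-1)\,\alpha(\mathcal O)$. Hence $\mathbb E[2S\,\mathbf 1_\Omega]\le2qv$. ∎

A *record* is a set of queries with their answers. A query *depends on* a record $A$ if one of the following holds:

- it belongs to $A$;
- it is $D_n(t,c)$, and $A$ contains a query $E_n(p,x)$ with answer $c$, where $p$ is the answer to $K_n(t)$.

Let $G$ be the record of user $0$'s key generation, and let $\widehat G$ be the set of queries that depend on $G$. Since $K_n$ is injective, each $E$-query in $G$ accounts for at most one $D$-query. Therefore
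$$|\widehat G|\le2g.\tag{1}$$

An outsider who knows $pk_0$ can carry out the following *learning phase*. It generates a key $pk'$, signs $m_1,\dots,m_q$ as user $1$ for the ring $(pk_0,pk')$, and verifies these signatures. It does this $k$ times independently. Let $L$ be the set of all queries made in these verifications.

**Lemma 2.** With probability at least $1-2g/(k+1)$, every $z\in\widehat G\setminus L$ has $f_1(z)=0$.

*Proof:* Let $U_0=\bigcup_jV_{1,j}$, and let $U_1,\dots,U_k$ be the corresponding sets in the outsider's $k$ runs. Given the oracle and the coins of user $0$'s key generation, $\widehat G$ is fixed and $U_0,\dots,U_k$ are i.i.d. Call $i$ exceptional if some element of $\widehat G$ lies in $U_i$ and in none of the other sets. By (1), at most $2g$ indices are exceptional. By symmetry, index $0$ is exceptional with probability at most $2g/(k+1)$. ∎

We combine the two lemmas in a weighted form, which will be used twice.

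**Theorem 3.** Let the scheme be $(q,\beta)$-unlinkable. Let $\rho_z\ge0$, for $z\in\widehat G$, be random weights with $\mathbb E\sum_z\rho_z^2\le\Lambda$. They may be correlated with everything except $J$. Then
$$\mathbb E\min\Big\{1,\sum_{z\in(V_{0,J}\cap\widehat G)\setminus L}\rho_z\Big\}\le\beta+\frac{2g}{k+1}+2\sqrt{\frac{v\Lambda}{q}}.$$

*Proof:* The first two terms cover the cases where $\mathcal O\notin\Omega$ or the conclusion of Lemma 2 fails. In the remaining case, the average of the inner sum over $J$ is
$$\frac1q\sum_{z\in\widehat G\setminus L}f_0(z)\rho_z\le\frac1q\,\mathbf 1_\Omega\sum_{z\in\widehat G}|f_0(z)-f_1(z)|\,\rho_z.$$
By the Cauchy–Schwarz inequality and Lemma 1, the right-hand side has expectation at most $\sqrt{4qv\Lambda}/q$. ∎

## III. Impossibility of Many-Time Ring Signatures

In this section, Theorem 3 is turned into a forger. Fix $0<\delta<1$ and set
$$k=\lceil16g/\delta\rceil,\qquad Q=g+2k(g+qs+qv).$$
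Let $n_0$ be the least integer with $2^{n_0}\ge32Q^2/\delta$, and let $\eta=Q^22^{-n_0}\le\delta/32$. Queries of level at most $n_0$ are called *small*. There are fewer than $2^{4n_0+3}$ of them. Every experiment in this section makes at most $Q$ other queries.

### A. Lazy Oracle

It is convenient to analyze the attack with a simpler oracle. The *lazy oracle* keeps a record, which initially contains all small queries, answered as by $\mathcal O$. It answers further queries as follows and records the answers.

- A recorded query receives its recorded answer.
- A new query to $H$, $\Pi$, $K$ or $E$ receives an independent uniform answer.
- A new query $D_n(t,c)$ is answered by a *lookup*. If $p$ is the recorded answer to $K_n(t)$, the lookup returns all values $\varphi(t,x)$ such that $E_n(p,x)$ is recorded with answer $c$.

**Lemma 4.** If an experiment makes at most $Q$ queries that are not small, then its transcripts with $\mathcal O$ and with the lazy oracle are within statistical distance $\eta$.

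The proof is given in Appendix A. We also use a property that is immediate from the definitions.

*Locality.* Start the lazy oracle once from a record $A\cup P$ and once from $P$, using the same uniform answer for each new query. The two runs agree until a query outside $P$ depends on $A$.

### B. The Forger

The forger's *view* $W$ consists of $pk_0$, its coins and the answers it has received. It does not include $pk_1$. Let $P$ be the record of the forger's queries. During a round, $W$ and $P$ refer to their values at the start of that round.

A *round* has four steps.

1. Sample $(sk',G')$ from the conditional distribution of $(sk_0,G)$ given $W$. This distribution is computed for the lazy oracle and needs no queries. If $W$ is impossible for the lazy oracle, skip the round.
2. Run $\mathsf{Gen}$ with the oracle to obtain a key for user $1$. Denote this run by $\mathsf{Gen}_1$, and let $R$ be the resulting ring.
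3. Choose $J$. Use $sk'$ to sign $m_1,\dots,m_J$ for $R$ as user $0$, answering the signer's queries by the rules below.
4. Verify the last signature with the oracle.

In Step 3, the first applicable rule is used.

- **(R1)** A query in $G'\cup P$, or one that the signer has already made in this round, receives its recorded answer.
- **(R2)** A query to $H$, $\Pi$, $K$ or $E$ is forwarded to the oracle.
- **(R3)** A query $D_n(t,c)$ with $K_n(t)$ in $G'\setminus P$ is answered by a lookup in $G'$, $P$ and the signer's earlier queries in this round.
- **(R4)** Any other $D$-query is forwarded, and the result of a lookup in $G'$ is added to its answer.

The forger first makes all small queries and carries out the learning phase, so that $L\subseteq P$. It picks a uniform $I\in\{1,\dots,k\}$ and rehearses $I-1$ complete rounds on its own. In round $I$ it uses the actual key $pk_1$ in place of Step 2, and outputs $m_J$ with its signature. The actual verifier performs Step 4.

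Given $\mathcal O$, the actual key generation of user $1$ is independent of everything before round $I$. We may therefore regard it as taking place in Step 2 of that round. The final round then has the same distribution as an $I$-th rehearsal.

Call a round *disturbed* if a query in $\widehat G\setminus P$ is sent to the oracle during it, whether by $\mathsf{Gen}_1$, the forger or the verifier.

**Lemma 5.** With the oracle $\mathcal O$, the final round is disturbed with probability at most $2g/k\le\delta/8$.

*Proof:* Consider $k$ consecutive rehearsals. Each disturbed one adds a new element of $\widehat G$ to $P$. By (1), at most $2g$ of them are disturbed, and $I$ is uniform. ∎

We compare the final round with an *honest round*. This starts from the same view $W$, but user $0$ signs with $sk_0$, and all queries go to the oracle. An honest round is *good* if the following hold:

- **(G1)** The verifier accepts.
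- **(G2)** Neither $\mathsf{Gen}_1$ nor the verifier makes a query outside $P$ that depends on $G$.
- **(G3)** Whenever $\mathsf{Gen}_1$ queries $E_n(p,\cdot)$ with $n>n_0$, and $p$ is the answer to a query $K_n(t)$ in $G$, it has itself already queried $K_n(t)$.

**Lemma 6.** With the lazy oracle,
$$\Pr[\text{forger succeeds}]\ge\Pr[\text{honest round is good}]-\Pr[\text{final round is disturbed}].$$

*Proof:* Given $W$, consider three runs. They share $(sk',G')$, the coins of all algorithms, and the uniform answer assigned to each new query.

- Run A is the actual final round. The oracle starts from $G\cup P$.
- Run B is the final round with the oracle started from $P$.
- Run C is an honest round with key $sk'$, with the oracle started from $G'\cup P$.

By locality, A and B agree unless A is disturbed. By Step 1, $(W,sk',G')$ has the same distribution as $(W,sk_0,G)$. Hence C has the distribution of the honest round, with $G'$ in the role of $G$. It remains to show that if C is good, then every algorithm receives the same answers in B as in C.

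We use induction on the queries. As long as the answers agree, every query to $H$, $\Pi$, $K$ or $E$ recorded in C belongs to $G'$ or is recorded in B with the same answer. Also, B records no such query that C does not.

Consider a query $z$ of $\mathsf{Gen}_1$ or the verifier. If $z\in P$, its answers agree. Otherwise $z$ does not depend on $G'$, by (G2). If $z$ is not a $D$-query, it is recorded in both runs with the same answer, or is new in both. Suppose that $z=D_n(t,c)$. The same algorithm has queried $K_n(t)$, so by (G2) that query is not in $G'\setminus P$. Thus, if the signer made the query $z$ earlier, it was forwarded. The first occurrence of $z$ is therefore answered by a lookup in both runs. Since $G'$ contributes nothing to this lookup, the answers agree.

Now consider a query of the signer. Rules (R1) and (R2) give the same answer as C.

Under (R3), let $p$ be the answer to $K_n(t)$ in $G'$. By (G2), $\mathsf{Gen}_1$ did not query $K_n(t)$, and so it did not query $D_n(t,c)$. By (G3), it made no query $E_n(p,\cdot)$. Hence the forger's lookup finds exactly what the lookup in C finds.

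Under (R4), suppose first that $\mathsf{Gen}_1$ already made the query. Then the query does not depend on $G'$, so both runs return the recorded answer. Otherwise the forwarded lookup and the lookup in $G'$ together equal the lookup in C. ∎

**Theorem 7.** Let $0<\delta<1$ and $q\ge32vg/\delta^2$. Every $(q,\beta)$-unlinkable scheme has a forger that makes $\mathrm{poly}(g,s,v,q,1/\delta)$ queries and succeeds with probability at least $1-\gamma-\beta-\delta$.

*Proof:* The forger makes at most $Q+2^{4n_0+3}$ queries, which is polynomial. We bound the probability that the honest round is not good, with the oracle $\mathcal O$.

Condition (G1) fails with probability $\gamma$.

For (G2), apply Theorem 3 with $\rho_z=1$ and $\Lambda=2g$. Since $L\subseteq P$, the verifier violates (G2) with probability at most $\beta+\delta/8+\delta/2$. The run $\mathsf{Gen}_1$ is the same as in the forger's final round. By Lemma 5, it violates (G2) with probability at most $\delta/8$.

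For (G3), note that $\mathsf{Gen}_1$ has no input. Conditioned on its queries and answers so far, $K_n$ is a uniform injection consistent with its own $K_n$-queries. Thus any string $p$ that it has not received from $K_n$ lies in the image of $K_n$ with probability at most $2^n/(2^{3n}-g)\le2^{-n_0}$. So (G3) fails with probability at most $g2^{-n_0}\le\eta$.

Being good, being disturbed and succeeding are all events of the transcript. We use Lemma 4 to move the first two to the lazy oracle, apply Lemma 6, and use Lemma 4 again to move the success probability back. Together with Lemma 5, this gives success probability at least
$$1-\gamma-\beta-\frac\delta2-\frac{3\delta}8-4\eta\ \ge\ 1-\gamma-\beta-\delta.\qquad∎$$

A *fully black-box construction* [15] consists of a scheme and efficient oracle reductions. The scheme must be correct for every implementation of the underlying primitives. Given any adversary with non-negligible advantage against anonymity or unforgeability, a reduction must break one of the primitives. We make the usual assumption that $g$, $s$ and $v$ are bounded by fixed polynomials in the security parameter $\lambda$.

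**Corollary 8.** There is no fully black-box construction of ring signatures from one-way permutations, collision-resistant hash functions, injective trapdoor functions and semi-honest oblivious transfer, used separately or together.

*Proof:* Suppose there is one, and implement the primitives with $\mathcal O$. Take $\delta=1/4$ and $q=512vg$. The reductions, run with the linker or the forger, are fixed algorithms that make polynomially many queries. By Appendix B, for almost every $\mathcal O$ they fail to break the primitives.

Hence, for almost every $\mathcal O$, we have $\alpha(\mathcal O)\le1/q$ for all large $\lambda$, and the forger's success probability tends to zero. Take $\Omega=\{\mathcal O:\alpha(\mathcal O)\le1/q\}$. By dominated convergence, $\beta=\Pr[\mathcal O\notin\Omega]$, $\gamma$ and the forger's average success probability all tend to zero. Theorem 7 says that the last of these is at least $3/4-o(1)$, a contradiction. ∎

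Signatures and chosen-ciphertext secure encryption have black-box constructions from these primitives [5], [21], so they do not suffice either. Adding a random oracle does not help, since $H$ is part of $\mathcal O$ in Theorem 7.

**Remark 1.** For a stateless scheme, $q$ is only a parameter of the proof. Take $\delta=1/2$. Then either the scheme can be forged with probability at least $1/2-\gamma$, or the linker has advantage greater than $1/(128vg)$ after seeing just two signatures.

## IV. Public-Key Length of Hash-Based Ring Signatures

Theorem 7 allows a key to be used many times if its generation is expensive. For ordinary signatures, a Merkle tree makes such a key short. In this section we show that no technique does this for ring signatures. The scheme is now assumed to query only $H$. The lazy oracle is then exact, $\widehat G$ is the set of queries in $G$, and small queries play no role.

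A short public key carries little information about most oracle answers, an observation familiar from the study of random oracles with auxiliary input [22]. We use it to make most answers in $G'$ equal to the true ones.

Let $W$ and $P$ be the forger's view and record at the start of the final round. Let $r$ be the coins of user $0$'s key generation, and let $(x_1,y_1),(x_2,y_2),\dots$ be its distinct queries and their answers. The query $x_i$ is determined by $r,y_1,\dots,y_{i-1}$. Let $\mu_i$ be the conditional distribution of $y_i$ given $W,r,y_1,\dots,y_{i-1}$, and let $u_i$ be the uniform distribution on strings of length $|x_i|$. Define
$$\rho_{x_i}=\begin{cases}\max\{0,\ 1-u_i(y_i)/\mu_i(y_i)\},&x_i\notin P,\\0,&x_i\in P.\end{cases}\tag{2}$$

**Lemma 9.** If $W$ is the view of any randomized oracle algorithm with input $pk_0$, then $\mathbb E\sum_i\rho_{x_i}^2\le2\ell$.

*Proof:* Let $\psi(t)=t\ln t-t+1$, which is nonnegative. For $t\ge1$, Taylor's theorem gives $\psi(t)\ge(t-1)^2/(2t)$. Write $t_y=\mu_i(y)/u_i(y)$. For $x_i\notin P$, the conditional expectation of $\rho_{x_i}^2$ is
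$$\sum_{y:\,t_y>1}u_i(y)\frac{(t_y-1)^2}{t_y}\le2\sum_yu_i(y)\psi(t_y)=2\,\mathrm{KL}(\mu_i\|u_i).\tag{3}$$

Fix a possible public key $pk$. Let $\nu$ be the distribution of $(W,r,y_1,y_2,\dots)$ when the algorithm is run on the fixed input $pk$ and $\mathsf{Gen}$ is run afterwards with the same oracle. Under $\nu$, each $y_i$ with $x_i\notin P$ is uniform given what precedes it.

The actual distribution given $pk_0=pk$ is $\nu$ conditioned on $\mathsf{Gen}$ producing $pk$. Its divergence from $\nu$ is therefore $\ln(1/\Pr[pk_0=pk])$. Apply the chain rule, drop the remaining nonnegative terms, and average over $pk$. This gives
$$\mathbb E\sum_{i:\,x_i\notin P}\mathrm{KL}(\mu_i\|u_i)\le\mathbb E\ln\frac1{\Pr[pk_0=pk]}\le\ell\ln2.$$
The lemma follows from (3). ∎

We change only Step 1 of each round. The forger draws $r'$ from the conditional distribution of $r$ given $W$, and runs $\mathsf{Gen}$ with coins $r'$. Queries in $P$ receive their recorded answers. For a new query $x\notin P$, let $\mu$ and $u$ be the distributions defined above, evaluated at the simulated history. The forger asks for $y=H(x)$ and uses it with probability $\min\{1,\mu(y)/u(y)\}$. Otherwise it draws an answer from the distribution proportional to $\max\{0,\mu-u\}$, and calls $x$ *false*. The resulting secret key and record are $sk'$ and $G'$.

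Suppose that $H(x)$ is uniform. The forger then uses an answer $y$ with $x$ not false with probability $\min\{\mu(y),u(y)\}$, and with $x$ false with probability $\max\{0,\mu(y)-u(y)\}$. So the answer has distribution $\mu$, and given the answer, $x$ is false with the probability in (2).

**Theorem 10.** Suppose the scheme queries only $H$. Let $0<\delta<1$ and $q\ge32v\ell/\delta^2$. If the scheme is $(q,\beta)$-unlinkable, then it has a forger that makes $\mathrm{poly}(g,s,v,q,1/\delta)$ queries and succeeds with probability at least $1-\gamma-\beta-\delta$.

*Proof:* Use the modified forger. The proof of Lemma 5 is unchanged when the queries of Step 1 are counted as queries of the round.

Define run A as the actual final round, and run B as the final round with the oracle started from $P$. Both now include Step 1. By locality and Lemma 5, they agree except with probability $\delta/8$.

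In run B, the answers requested in Step 1 are independent and uniform. Hence $(W,r',G')$ has the distribution of $(W,r,G)$. Later choices in Step 1 depend on the answers used, and not on which queries are false. Thus, given $(W,r',G')$, each query $x$ is false with probability $\rho_x$.

Let run C be the honest round with key $sk'$ and initial record $G'\cup P$. It shares with B the coins of Steps 2–4 and the answers to queries outside $G'\cup P$. Run C has the distribution of the honest round. Given $(W,r',G')$, it is independent of which queries are false. Runs B and C agree unless $\mathsf{Gen}_1$ or the verifier makes a false query in C.

The probability that $\mathsf{Gen}_1$ makes any query in $G'\setminus P$ in C equals the probability that it makes a query in $G\setminus P$ in the honest round. This is at most $\delta/8$ by Lemma 5.

Given run C, the verifier makes a false query with probability at most the sum of $\rho_x$ over its queries in $G'\setminus P$, truncated at $1$. By Theorem 3 with $\Lambda=2\ell$, which Lemma 9 justifies, the expectation of this quantity is at most $\beta+\delta/8+\delta/2$.

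Run C is rejected with probability $\gamma$. The errors add up to less than $\gamma+\beta+\delta$. ∎

## V. Hash-Based Ring Signatures with Nearly Optimal Key Length

In this section we show that the dependence on $q$ in Theorems 7 and 10 is the right one. The scheme uses one key of the Scafuro–Zhang type [12] for each of $q$ epochs. It combines Naor's commitment [23] with the OR-composition of Cramer, Damgård and Schoenmakers [24]. We include it to establish tightness, and claim no new idea in its design.

Derive from $H$ independent random functions $F:\{0,1\}^\lambda\to\{0,1\}^{3\lambda}$ and $C$, where $C$ has $\lambda$-bit outputs. There are $N$ honest users, and each signs at most once per epoch.

i) *Key generation.* For each epoch $j\le q$ and each $i\le\lambda$, user $w$ picks uniform $x^w_{j,i,0},x^w_{j,i,1}\in\{0,1\}^\lambda$ and publishes
$$\Delta^w_{j,i}=F(x^w_{j,i,0})\oplus F(x^w_{j,i,1}).$$

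ii) *Verification.* A signature consists of $j$ and, for each $w\in R$, a string $e^w\in\{0,1\}^\lambda$ and points $z^w_1,\dots,z^w_\lambda$. The verifier computes the list $c$ of values
$$c^w_i=F(z^w_i)\oplus e^w_i\Delta^w_{j,i},\tag{4}$$
and accepts if $\bigoplus_{w\in R}e^w=C(R,j,m,c)$.

iii) *Signing.* The signer $a$ picks uniform $e^w$ and $z^w_i$ for $w\ne a$, and computes their $c^w_i$ by (4). It sets $c^a_i=F(x^a_{j,i,0})$, solves the verification equation for $e^a$, and takes $z^a_i=x^a_{j,i,e^a_i}$.

**Theorem 11.** This scheme is perfectly correct, with $\ell=3q\lambda^2$, $g=2q\lambda$ and $v\le N\lambda+1$. Consider an adversary that makes $Q$ oracle queries and obtains signatures on rings and messages of its choice. Both of the following are at most $\mathrm{poly}(N,q,\lambda,Q)\,2^{-\lambda}$:

- its probability of forging a signature on a new pair $(R,m)$;
- its advantage in telling which of two users produced a signature, in an epoch in which they sign nothing else.

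*Proof:* Equation (4) holds for the signer for either value of $e^a_i$, which gives correctness.

Define an ideal game in which all $\Delta^w_{j,i}$ are uniform and independent of $F$. A signature is produced by choosing all $e^w$ and $z^w_i$ uniformly, computing $c$ by (4), and setting $C(R,j,m,c)=\bigoplus_we^w$.

Stop either game if two of the points chosen by honest users coincide, if the adversary queries such a point before it is published, or if a signing request uses an input of $C$ that has occurred before. Each point has $\lambda$ uniform bits and $c$ contains a fresh value of $F$. The stopping probability is thus $\mathrm{poly}(N,q,\lambda,Q)2^{-\lambda}$.

Until then, the games agree. Indeed, in the real game, $F(x^a_{j,i,0})$ is uniform given $\Delta^a_{j,i}$ and the earlier view. The fresh value of $C$ makes $(e^w)_{w\in R}$ uniform. Each published point of the signer is therefore a fresh uniform point, whose value $F(x^a_{j,i,0})\oplus e^a_i\Delta^a_{j,i}$ is uniform and independent of $(e^w)_{w\in R}$.

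An ideal signature does not depend on its signer, which proves anonymity. Moreover, in the ideal game, except with probability $Nq\lambda2^{-\lambda}$, no $\Delta^w_{j,i}$ has the form $F(z)\oplus F(z')$. In that case each $c^w_i$ is compatible with at most one bit $e^w_i$. Each input of $C$ then has at most one answer that permits acceptance. For a new pair $(R,m)$, the answer is uniform and independent of $F$ and the keys. A forgery thus has probability at most $(Q+1)2^{-\lambda}$. ∎

Table I collects the results for two users.

| Signers | Signatures per key | Outcome with a random oracle alone |
|---|---|---|
| Stateless | One | Possible [12] |
| Stateless | Two or more | Impossible (Remark 1) |
| Stateful | At most $q$ | $\ell,g=\Omega(q/v)$ is necessary, and $\ell,g=q\cdot\mathrm{poly}(\lambda)$ suffices |
| Stateful | Any polynomial | Impossible (Theorem 7) |

**Table I.** Existence and cost of hash-based ring signatures. The two impossibility results and the bound on $g$ also hold with the full oracle $\mathcal O$.

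## VI. Conclusion and Future Work

We showed that many-time ring signatures cannot be obtained from black-box calls to hashing, one-way permutations, injective trapdoor functions and oblivious transfer. For schemes that use only a random oracle, we also determined how the public key must grow with the number of signatures, up to factors polynomial in the security parameter and the verification cost. The many-time schemes based on symmetric primitives [10], [11] therefore cannot be made black-box in those primitives.

Several questions remain. The first is whether the factor $v$ can be removed from Theorem 10. The second is whether the separation extends to identity-based or fully homomorphic encryption, which our oracle does not model. Finally, our proofs assume that the scheme makes classical queries, and they do not cover linkable ring signatures, in which linking is permitted by design.

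## Appendix A

*Proof of Lemma 4:* The small queries and $H$ have the same distribution under both oracles. Couple the two experiments one query at a time. Consider a common history in which no $D$-query of level above $n_0$ has returned a value from an unrecorded $E$-query, and a new query of level $n>n_0$.

For $\Pi_n$, the answer of $\mathcal O$ is uniform outside at most $Q$ earlier values. Its distance from the lazy answer is at most $Q2^{-n}$.

Every query $D_n(t,c)$ follows a query $K_n(t)$, so it gives information only about $E_n(K_n(t),\cdot)$. An empty answer excludes one value from the image of that function. Hence a new answer of $K_n$ or $E_n$ is uniform outside at most $Q$ values, and the distance is at most $Q2^{-3n}$.

For $D_n(t,c)$, the two oracles agree if $c$ is the answer to a recorded query $E_n(K_n(t),x)$. Otherwise the lazy answer is empty, and the answer of $\mathcal O$ is nonempty with probability at most $2^n/(2^{3n}-Q)\le2^{-n}$.

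Each step thus fails with probability at most $Q2^{-n_0}$, and there are at most $Q$ steps. ∎

## Appendix B

We recall the standard argument [13], [14], [17] that, for almost every $\mathcal O$, a fixed algorithm making polynomially many queries does not break the primitives of Section I-A. The levels are independent, so the argument of Appendix A lets us answer the queries of the challenge level $n$ lazily, with error $\mathrm{poly}(n)2^{-n}$.

A collision in an $n$-bit truncation of $H$ is found with probability $\mathrm{poly}(n)2^{-n}$. In each of the other games, the challenge consists of oracle answers at points that contain at least $\lfloor n/3\rfloor$ secret uniform bits. These points are the preimage, the trapdoor, the receiver's string $t$, or the sender's padded input. Apart from collisions in $K_n$, the algorithm's view is independent of the data to be protected until it queries one of these points. This happens with probability $\mathrm{poly}(n)2^{-n/3}$.

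For the two distinguishing games of oblivious transfer, the same reasoning applies to two independent plays with a common oracle. It bounds the mean square, over $\mathcal O$, of the advantage. In every case, the expected absolute advantage is therefore exponentially small. By Markov's inequality and the Borel–Cantelli lemma, for almost every $\mathcal O$ the advantage is exponentially small for all large $n$.
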